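\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\E{\mathsf{E}}
\def\Gr{{\mathbf G}}
\def\FF{\widehat}
\def\ov{\overline}
\def\d{\delta}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{The range of the uncertainty principle for convolutions of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We extend Shkredov's uncertainty principle for convolutions of sets to sets with polynomially large doubling, and to sets whose difference set is merely of density $o(1)$. For the version with two sets we find the sharp threshold beyond which the principle fails.
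}

\section{Introduction}

Let $\Gr$ be a finite abelian group of order $N\ge 2$. The Fourier transform of $f:\Gr\to\mathbb{C}$ is
\[
\FF f(\xi)=\sum_{x\in\Gr}f(x)\ov{\xi(x)}\,,\qquad \xi\in\FF\Gr\,.
\]
An uncertainty principle restricts the joint behaviour of $f$ and $\FF f$; see the surveys \cite{FS,WW}. Shkredov \cite{Sh_unc} found such a principle for the convolution of a set with itself. Identify a set with its characteristic function and put
\[
\rho(A)=\max_{x\ne0}|A\cap(A+x)|\,,\qquad M(A)=\max_{\xi\ne0}|\FF A(\xi)|\,.
\]
Let $|A|=\d N$, $|A-A|=K|A|$ and $|A|\to\infty$. By \cite[Theorem 1]{Sh_unc},
\begin{equation}\label{f:UP}
M^2(A)\rho(A)\ge\frac{|A|^3}{K}\cdot(1-o(1))\,,
\end{equation}
provided that
\begin{equation}\label{cond:old}
\log^2K=o(\log|A|)\qquad\mbox{and}\qquad K^2\d=o(1)\,.
\end{equation}
A dense random subset of a proper subgroup attains \eqref{f:UP}, so what can be improved is the range \eqref{cond:old}. Some bound on the density $K\d$ of $A-A$ is needed, since \eqref{f:UP} fails for a dense random subset of $\Gr$, and \cite{Sh_unc} points to $K\d=o(1)$ as the condition one cannot avoid. The structural results of the sequel \cite{Sh_small} also assume that $K^2\d$ is small. Our first result weakens both conditions in \eqref{cond:old}.

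\begin{theorem}\label{t:sym}
Let $A\subseteq\Gr$ be nonempty, $|A|=\d N$ and $|A-A|=K|A|$. Then for every positive integer $k$
\begin{equation}\label{f:sym}
M^2(A)\rho(A)\ge\frac{|A|^3}{K}\,(1-K\d)\left(1-K^{k+1}\d^k-\frac{K^{k+1}}{|A|}\right).
\end{equation}
In particular, as $|A|\to\infty$, inequality \eqref{f:UP} holds in each of the following cases:
\begin{itemize}
\item[(a)] $K^2\d=o(1)$ and $K=o(|A|^{1/2})$;
\item[(b)] $K\d=o(1)$ and $\log^2K=O(\log|A|)$;
\item[(c)] $K^{1+\eps}\d=o(1)$ and $K\le|A|^{\eps/(1+2\eps)}$, where $\eps>0$ is fixed.
\end{itemize}
\end{theorem}

Each of (a) and (b) contains the range \eqref{cond:old}. In (a) the doubling is allowed to be a power of $|A|$, and in (b) the density condition is just $K\d=o(1)$.

As in \cite{Sh_unc}, the result comes from an inequality for two sets (Theorem \ref{t:main} below). For nonempty $A,B\subseteq\Gr$ write
\begin{equation}\label{def:param}
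|A+B|=K|A|=\beta N\,,\qquad |B-B|=K_*|B|\,.
\end{equation}
The principle now reads
\begin{equation}\label{f:UP2}
M^2(B)\rho(A)\ge\frac{|A|^2|B|^2}{|A+B|}\cdot(1-o(1))\,,
\end{equation}
and $B=-A$ gives \eqref{f:UP}. In \cite[Theorem 4]{Sh_unc} it is obtained when $K\beta=o(1)$ and a logarithmic condition like the one in \eqref{cond:old} holds. One might hope that $\beta=o(1)$ and $KK_*=|B|^{o(1)}$ are always enough. This is false. The answer depends on the quantity
\[
\theta=\frac{\log K\cdot\log K_*}{\log|B|\cdot\log(1/\beta)}\,,
\]
and the threshold is exactly $\theta=1$.

\begin{theorem}\label{t:threshold}
Consider sequences of pairs $A,B\subseteq\Gr$, where the group may vary, such that $|B|\to\infty$, $\beta\to0$ and $KK_*=|B|^{o(1)}$.
\begin{itemize}
\item[(i)] If $\limsup\theta<1$, then \eqref{f:UP2} holds.
\item[(ii)] For every $\tau>1$ there is such a sequence with $\limsup\theta\le\tau$ and
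\[
M^2(B)\rho(A)\le\frac{|A|^2|B|^2}{|A+B|}\cdot\left(\frac1\tau+o(1)\right).
\]
There is also one with $\limsup\theta\le2$ and $M^2(B)\rho(A)=o\big(|A|^2|B|^2/|A+B|\big)$.
\end{itemize}
\end{theorem}

The pairs in (ii) do not have $B=-A$, and in the symmetric case we have not determined the exact range. Example \ref{ex:squares} shows that \eqref{f:UP} can fail with $K^2\d=o(1)$ and $K\asymp|A|^{4/5}$, and also with $K\d=o(1)$ and $K\asymp|A|^{2/3}$. We do not know whether $K\d=o(1)$ and $K=o(|A|^{1/2})$ together imply \eqref{f:UP}. A weaker inequality, which needs only that $K\d$ is bounded away from $1$ and $K$ is a small power of $|A|$, is given in Theorem \ref{t:energy}. That theorem is also an optimal form of the principle for additive energy.

The proof in \cite{Sh_unc} follows Lev and Shkredov \cite{LS_2.6}. It estimates the energy of $B$ and $A+B$ from above by Parseval's identity, and from below by the Katz--Koester inclusion \cite{KK} and the higher difference sets of Schoen and Shkredov \cite{SS}. We keep this scheme and change two things. First, we bound the sumsets that appear directly in terms of $\rho(A)$, which removes the logarithmic loss. Second, we replace the energy by a higher moment, which lowers the contribution of the trivial character from $\beta$ to $\beta^k$. The intersections of translates that we use are those of the Croot--Sisask sampling argument \cite{CS} and of sifting \cite{KM}. A different limitation of almost-periodicity was recently found in \cite{HKL}; our constructions are unrelated to the one given there.

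\section{Definitions and notation}
\label{sec:def}

We write $\FF\Gr$ additively, so that $0$ is the trivial character. For real functions $f,g$ on $\Gr$ put
\[
(f*g)(x)=\sum_yf(y)g(x-y)\,,\qquad(f\circ g)(x)=\sum_yf(y)g(y+x)\,.
\]
Their Fourier transforms are $\FF f\,\FF g$ and $\ov{\FF f}\,\FF g$, respectively. Parseval's identity is $N\sum_x|f(x)|^2=\sum_\xi|\FF f(\xi)|^2$. The \emph{higher energies} of a set $A$ are
\[
\E_k(A)=\sum_x(A\circ A)^k(x)\,,
\]
and $\E(A)=\E_2(A)$ is its \emph{additive energy}. For $2\le l\le N$ let
\[
\rho_l(A)=\max|(A+x_1)\cap\dots\cap(A+x_l)|\,,
\]
where the maximum is over pairwise distinct $x_1,\dots,x_l\in\Gr$. Thus $\rho_2(A)=\rho(A)$.

\begin{lemma}\label{l:growth}
Let $A,T\subseteq\Gr$ be nonempty and $2\le l\le N$. Then
\[
|A+T|^{l-1}\left(\rho_l(A)+\binom l2\frac{|A|}{|T|}\right)\ge|A|^l\,.
\]
\end{lemma}

\begin{proof}
At most $\binom l2|T|^{l-1}$ tuples in $T^l$ have a repeated entry. Hence
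\[
\sum_x(A*T)^l(x)=\sum_{t_1,\dots,t_l\in T}\Big|\bigcap_{i=1}^l(A+t_i)\Big|\le\rho_l(A)|T|^l+\binom l2|A||T|^{l-1}\,.
\]
By H\"older's inequality the left side is at least $|A|^l|T|^l/|A+T|^{l-1}$.
\end{proof}

The next lemma controls every moment of a bounded function by its variance, with a constant independent of the moment.

\begin{lemma}\label{l:moment}
Let $F:\Gr\to[0,1]$ have mean value $\beta<1$, and let $k$ be a positive integer. Then
\[
\sum_xF^{k+1}(x)\le\beta^{k+1}N+\frac1{(1-\beta)^2}\sum_x(F(x)-\beta)^2\,.
\]
\end{lemma}

\begin{proof}
Differentiating $(t^{k+1}-\beta^{k+1})/(t-\beta)=\sum_{i=0}^k\beta^it^{k-i}$ in $\beta$ gives
\[
t^{k+1}=\beta^{k+1}+(k+1)\beta^k(t-\beta)+(t-\beta)^2\sum_{i=1}^{k}i\beta^{i-1}t^{k-i}\,.
\]
For $t\in[0,1]$ the last sum is at most $(1-\beta)^{-2}$. Put $t=F(x)$ and sum over $x$. The linear term vanishes.
\end{proof}

The constructions use standard Gauss sums. For an odd prime $q$ and $t\in\F_q$ write $e(t)=\exp(2\pi it/q)$.

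\begin{lemma}\label{l:Gauss}
Let $q$ be an odd prime.
\begin{itemize}
\item[(i)] Let $P$ be a quadratic form of rank $r$ and $\xi$ a linear form on a finite $\F_q$-space $V$. The mean value of $e(P(v)-\xi(v))$ over $V$ has modulus at most $q^{-r/2}$. It is zero unless $\xi$ vanishes on the radical of $P$.
\item[(ii)] Let $n$ be odd and $\eta\in\F_q^n$. The sum
\[
\sum_{c\in\F_q^*}q^{-n}\sum_{z\in\F_q^n}e(c\,z\cdot z-\eta\cdot z)
\]
has modulus at most $q^{(1-n)/2}$, and it is zero if $\eta=0$. In particular, $z\cdot z=0$ has exactly $q^{n-1}$ solutions.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi$ be the Legendre symbol and $\gamma=\sum_{t}e(t^2)$, so that $|\gamma|=\sqrt q$. For $c\ne0$, completing the square gives $\sum_te(ct^2-ut)=\chi(c)\gamma\,e(-u^2/4c)$. Part (i) follows by diagonalizing $P$. Since $n$ is odd, the sum in (ii) equals $(\gamma/q)^n\sum_{c\ne0}\chi(c)e(-\eta\cdot\eta/4c)$. The last sum is zero if $\eta\cdot\eta=0$ and has modulus $\sqrt q$ otherwise.
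\end{proof}

We use $\ll$, $\asymp$ and $\sim$ in the usual sense, and $\log$ is the natural logarithm.

\section{The proof of the main result}
\label{sec:proof}

Theorem \ref{t:sym} and the first part of Theorem \ref{t:threshold} follow from one inequality, valid for all pairs of sets.

\begin{theorem}\label{t:main}
Let $A,B\subseteq\Gr$ be nonempty, and define $K$, $K_*$, $\beta$ by \eqref{def:param}. Then for every positive integer $k$
\begin{equation}\label{f:main}
M^2(B)\rho(A)\ge\frac{|A|^2|B|^2}{|A+B|}\,(1-\beta)\left(1-K\beta^k-\frac{KK_*^k}{|B|}\right).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\beta<1$. Let $S=A+B$, $\rho=\rho(A)$, $\mu=M(B)/|B|$, and
\[
F(x)=\frac{(B\circ S)(x)}{|B|}=\frac1{|B|}\sum_{b\in B}S(x+b)\,,\qquad\sigma=\frac1{|S|}\sum_xF^{k+1}(x)\,.
\]
We have $0\le F\le1$ and $\sum_xF(x)=|S|$. So $F$ has mean value $\beta$, and $\sigma\le1$.

We first bound $\sigma$ from above. By Parseval's identity
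\[
\sum_x(F(x)-\beta)^2=\frac1{N|B|^2}\sum_{\xi\ne0}|\FF B(\xi)|^2|\FF S(\xi)|^2\le\mu^2(1-\beta)|S|\,,
\]
and Lemma \ref{l:moment} gives
\begin{equation}\label{f:upper}
\sigma\le\beta^k+\frac{\mu^2}{1-\beta}\,.
\end{equation}

Now we bound $\sigma$ from below. For $\vec b=(b_0,\dots,b_k)\in B^{k+1}$ put
\[
T_{\vec b}=(B-b_0)\cap\dots\cap(B-b_k)\,.
\]
This set contains $0$. If $a\in A$ and $t\in T_{\vec b}$, then $a+t+b_i\in A+B$ for every $i$. Thus $A+T_{\vec b}\subseteq\bigcap_i(S-b_i)$, which is the Katz--Koester inclusion for $k+1$ translates. Expanding $F^{k+1}$, we get
\begin{equation}\label{f:KK}
\sigma|S|=\frac1{|B|^{k+1}}\sum_{\vec b}\Big|\bigcap_{i=0}^k(S-b_i)\Big|\ge\frac1{|B|^{k+1}}\sum_{\vec b}|A+T_{\vec b}|\,.
\end{equation}
Consider the map $\vec b\mapsto(b_1-b_0,\dots,b_k-b_0)$ from $B^{k+1}$ to $(B-B)^k$. Its fibre through $\vec b$ is $\{\vec b+(t,\dots,t):t\in T_{\vec b}\}$. Hence $\sum_{\vec b}|T_{\vec b}|^{-1}$ is the number of nonempty fibres, and
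\begin{equation}\label{f:fibres}
\frac1{|B|^{k+1}}\sum_{\vec b}\frac1{|T_{\vec b}|}\le\frac{|B-B|^k}{|B|^{k+1}}=\frac{K_*^k}{|B|}\,.
\end{equation}
Lemma \ref{l:growth} with $l=2$ gives $|A+T_{\vec b}|\ge|A|^2/(\rho+|A|/|T_{\vec b}|)$. The right side is a convex decreasing function of $1/|T_{\vec b}|$. So \eqref{f:KK}, \eqref{f:fibres} and Jensen's inequality yield
\[
\sigma\left(\rho+\frac{|A|K_*^k}{|B|}\right)\ge\frac{|A|^2}{|S|}=\frac{|A|}K\,.
\]
Since $\sigma\le1$, it follows that
\begin{equation}\label{f:lower}
\sigma\rho\ge\frac{|A|}K\left(1-\frac{KK_*^k}{|B|}\right).
\end{equation}

Finally, \eqref{f:upper}, \eqref{f:lower} and the bound $\rho\le|A|$ give
\[
\frac{\mu^2\rho}{1-\beta}\ge\sigma\rho-\beta^k|A|\ge\frac{|A|}K\left(1-K\beta^k-\frac{KK_*^k}{|B|}\right).
\]
Multiplying by $(1-\beta)|B|^2$, we obtain \eqref{f:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:threshold}(i)]
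Take $k=1+\lceil\log K/\log(1/\beta)\rceil$. Then $K\beta^k\le\beta=o(1)$, and
\[
\log(KK_*^k)\le\log K+2\log K_*+\theta\log|B|=(\theta+o(1))\log|B|\,.
\]
Since $\limsup\theta<1$, we have $KK_*^k=o(|B|)$, and \eqref{f:main} implies \eqref{f:UP2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sym}]
Let $B=-A$. Then $M(B)=M(A)$, $K_*=K$ and $\beta=K\d$, so \eqref{f:main} becomes \eqref{f:sym}. In case (a) take $k=1$. In case (b) we have $\theta=o(1)$ and $K=|A|^{o(1)}$, so Theorem \ref{t:threshold}(i) applies. In case (c) take $k=\lceil1/\eps\rceil$. Then $K^{k+1}\d^k\le(K^{1+\eps}\d)^k=o(1)$, and $K^{k+1}=o(|A|)$ because $k+1<(1+2\eps)/\eps$.
\end{proof}

We turn to sharpness. In the following construction $A$ is a union of $L$ subspaces, and no nonzero point lies in more than $m-1$ of them. This makes $\rho(A)$ small. The set $B$ is an intersection of quadrics, chosen so that its sum with each of these subspaces is small.

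\begin{proposition}\label{p:example}
Let $2\le m\le L$ be integers and let $q\ge L$ be a sufficiently large prime. Put $d=\min\{L,2m-1\}$, $n=2d+1$ and $\Gr=\F_q^{nm}$. There are sets $A,B\subseteq\Gr$ such that
\[
|A|=(1+O(q^{-1}))\frac{LN}{q^n}\,,\qquad|B|=(1+O(q^{-1/2}))\frac N{q^d}\,,\qquad|A+B|\le\frac{LN}q\,,
\]
and
\begin{equation}\label{f:example}
M^2(B)\rho(A)\le(1+O(q^{-1/2}))\cdot\frac{m-1}L\cdot\frac{|A|^2|B|^2}{|A+B|}\,.
\end{equation}
The implied constants and the lower bound on $q$ are absolute.
\end{proposition}

\begin{proof}
Let $V$ and $W$ be the spaces of polynomials over $\F_q$ of degree at most $m-1$ and at most $2m-2$, respectively. Identify $\Gr$ with $V^n$. For $x=(x_1,\dots,x_n)\in\Gr$ and $j\in\F_q$ write $x(j)=(x_1(j),\dots,x_n(j))\in\F_q^n$. Fix $J\subseteq\F_q$ with $|J|=L$, and put
\[
H_j=\{x:x(j)=0\}\,,\qquad A=\bigcup_{j\in J}H_j\,,
\]
\[
B=\{x:\ x(j)\cdot x(j)=0\mbox{ for all }j\in J\}\,.
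\]
Write $Q=q^n$ and note that $Q\ge q^5$.

\emph{The set $A$.} For $i\ne j$ the map $x\mapsto(x(i),x(j))$ is onto $\F_q^{2n}$. Hence $|H_j|=N/Q$ and $|H_i\cap(H_j+y)|=N/Q^2$ for every $y\in\Gr$. In particular,
\[
\frac{LN}Q-\frac{L^2N}{Q^2}\le|A|\le\frac{LN}Q\,.
\]
The set $H_j\cap(H_j+y)$ is empty unless $y(j)=0$. For $y\ne0$ this happens for at most $m-1$ values of $j$. Therefore
\begin{equation}\label{f:ex_rho}
\rho(A)\le\frac{(m-1)N}Q+\frac{L^2N}{Q^2}\le(1+q^{-1})\frac{(m-1)N}Q\,.
\end{equation}

\emph{The sumset.} Every $x\in H_j+B$ satisfies $x(j)\cdot x(j)=0$. By Lemma \ref{l:Gauss}(ii) this equation has $N/q$ solutions $x\in\Gr$. Hence $|A+B|\le LN/q$.

\emph{The set $B$.} Let $\Lambda\subseteq W^*$ be the span of the evaluations at the points of $J$, so that $\dim\Lambda=d$. Then $x\in B$ if and only if $\lambda(x_1^2+\dots+x_n^2)=0$ for all $\lambda\in\Lambda$. Identify the characters of $\Gr$ with the tuples $\xi=(\xi_1,\dots,\xi_n)$ of linear forms on $V$. By orthogonality
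\[
\FF B(\xi)=\frac N{q^d}\sum_{\lambda\in\Lambda}g_\lambda(\xi)\,,\qquad g_\lambda(\xi)=\prod_{i=1}^n\bigg(\frac1{|V|}\sum_{v\in V}e\big(\lambda(v^2)-\xi_i(v)\big)\bigg).
\]
The squares $v^2$, $v\in V$, span $W$. So the linear map that sends $\lambda$ to the quadratic form $P_\lambda(v)=\lambda(v^2)$ is injective. By Lemma \ref{l:Gauss}(i), $|g_\lambda(\xi)|\le q^{-n/2}$ for $\lambda\ne0$. Taking $\xi=0$, we find that
\[
|B|=(1+O(q^{d-n/2}))Nq^{-d}=(1+O(q^{-1/2}))Nq^{-d}\,.
\]

Now let $\xi\ne0$. Then $g_0(\xi)=0$. The $\lambda$ for which $P_\lambda$ has rank at least two contribute at most $q^{d-n}=q^{-d-1}$ in total. Suppose that $P_\lambda$ has rank one, say $P_\lambda=c\ell^2$ with a linear form $\ell$, and that $g_\lambda(\xi)\ne0$. By Lemma \ref{l:Gauss}(i) we have $\xi_i=\eta_i\ell$ for some $\eta\in\F_q^n$. Since $\xi\ne0$, this determines $\ell$ up to a scalar. Thus the terms of rank one either all vanish, or add up to the sum in Lemma \ref{l:Gauss}(ii). In both cases they contribute at most $q^{(1-n)/2}=q^{-d}$. It follows that
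\begin{equation}\label{f:ex_M}
\frac{M^2(B)}{|B|^2}\le(1+O(q^{-1/2}))\,q^{-2d}=(1+O(q^{-1/2}))\frac qQ\,.
\end{equation}

Combining \eqref{f:ex_rho} and \eqref{f:ex_M} with the bounds for $|A|$ and $|A+B|$, we get
\[
\frac{M^2(B)}{|B|^2}\cdot\frac{\rho(A)|A+B|}{|A|^2}\le(1+O(q^{-1/2}))\cdot\frac qQ\cdot\frac{(m-1)N}Q\cdot\frac{LN}q\cdot\frac{Q^2}{L^2N^2}\,,
\]
which is \eqref{f:example}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:threshold}(ii)]
Apply Proposition \ref{p:example} with $m\to\infty$, with $L=\lceil\tau m\rceil$ or $L=m^2$, and with a prime $q>e^L$. Then
\[
K\le(1+o(1))q^{2d}\,,\qquad K_*\le\frac N{|B|}\le(1+o(1))q^d\,,\qquad|B|\ge q^{d(2m-1)}\,,
\]
and $\beta\le L/q=q^{-1+o(1)}$. Hence $\beta\to0$, $KK_*=|B|^{o(1)}$ and $\theta\le(1+o(1))d/m$. For $L=\lceil\tau m\rceil$ we have $d/m\le\tau+o(1)$ and $(m-1)/L\le1/\tau$. For $L=m^2$ we have $d/m<2$ and $(m-1)/L=o(1)$. It remains to use \eqref{f:example}.
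\end{proof}

\begin{remark}
By Theorem \ref{t:threshold}(i), the conditions $KK_*=|B|^{o(1)}$ and $\log K\cdot\log K_*=O(\log|B|)$ imply \eqref{f:UP2}, however slowly $\beta$ tends to zero. Proposition \ref{p:example} with $L=m^2$ and $q\asymp m^3$ gives a counterexample with $\beta\to0$ and
\[
\log K\cdot\log K_*\ll m^2\log^2m\ll\log|B|\cdot\log\log|B|\,.
\]
So for two sets the analogue of condition (b) is sharp up to a double logarithm.
\end{remark}

The next example shows that the symmetric inequality also needs an upper bound on $K$, and that it fails well before the extreme case $K\asymp|A|$.

\begin{example}\label{ex:squares}
{\rm
Fix $n\ge2$ and let $q\to\infty$ through the odd primes. Let $\Gr$ be the group of quadratic forms in $n$ variables over $\F_q$, and let $A$ be the set of squares of linear forms. Then $N=q^{n(n+1)/2}$ and $|A|=(q^n+1)/2$.

Since $\ell^2-\ell'^2=(\ell-\ell')(\ell+\ell')$, the set $A-A$ consists of all products of two linear forms. By unique factorization $|A-A|\sim q^{2n-1}/2$ and $\rho(A)\le2(q-1)$. The squares span $\Gr$, so a nontrivial character takes $\ell^2$ to $e(P(\ell))$ for some nonzero quadratic form $P$. Lemma \ref{l:Gauss}(i) then gives $M(A)\le(q^{n-1/2}+1)/2$. Thus $K\sim q^{n-1}\asymp|A|^{1-1/n}$ and
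\[
M^2(A)\rho(A)\ll\frac1q\cdot\frac{|A|^3}K\,,
\]
while
\[
K\d\sim\frac12\,q^{-(n-1)(n-2)/2}\,,\qquad K^2\d\sim\frac12\,q^{-(n-1)(n-4)/2}\,.
\]
Hence \eqref{f:UP} fails by an unbounded factor with $K\asymp|A|^{1/2}$ and $K\d\to1/2$ for $n=2$, with $K\asymp|A|^{2/3}$ and $K\d\to0$ for $n=3$, and with $K\asymp|A|^{4/5}$ and $K^2\d\to0$ for $n=5$.
}
\end{example}

\section{Further generalizations}

The same argument applies to $\rho_l(A)$. Lower bounds for this quantity were studied in \cite{LS_pop}, and the corresponding uncertainty principle is \cite[Theorem 7]{Sh_unc}.

\begin{theorem}\label{t:rho_l}
In the notation of Theorem \ref{t:main}, for all integers $2\le l\le N$ and $k\ge1$,
\[
\frac{M^2(B)}{|B|^2}\left(\frac{\rho_l(A)}{|A|}\right)^{1/(l-1)}\ge\frac{1-\beta}K\left(1-K\beta^k-\binom l2\frac{K^{l-1}K_*^k}{|B|}\right).
\]
\end{theorem}

\begin{proof}
Keep the notation of the proof of Theorem \ref{t:main}, and put $\kappa=\binom l2K^{l-1}K_*^k/|B|$. We may assume that $\beta<1$ and $\kappa<1$. The lower bound for $|A+T|$ in Lemma \ref{l:growth} is again a convex decreasing function of $1/|T|$. So \eqref{f:KK} and \eqref{f:fibres} give
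\[
(\sigma|S|)^{l-1}\left(\rho_l(A)+\binom l2\frac{|A|K_*^k}{|B|}\right)\ge|A|^l\,.
\]
Since $\sigma\le1$, we get $\sigma^{l-1}\rho_l(A)\ge(1-\kappa)|A|/K^{l-1}$. Hence $\sigma\cdot(\rho_l(A)/|A|)^{1/(l-1)}\ge(1-\kappa)/K$. Now apply \eqref{f:upper} and the bound $\rho_l(A)\le|A|$.
\end{proof}

In particular, let $l$ be fixed, $|A|=\d N\to\infty$ and $|A-A|=K|A|$. Then
\[
M^{2(l-1)}(A)\rho_l(A)\ge\frac{|A|^{2l-1}}{K^{l-1}}\cdot(1-o(1))
\]
holds if $K^2\d=o(1)$ and $K=o(|A|^{1/l})$, and it also holds in case (b) of Theorem \ref{t:sym}.

\bigskip

Finally, suppose only that $\E(A)=|A|^3/K$. If $|A|\ge8K^3$ and $\d^3K^{25}\log^{28}|A|$ is small, then \cite[Theorem 10]{Sh_unc} gives
\begin{equation}\label{f:old_energy}
\rho^7(A)M^4(A)\log^7|A|\gg|A|^{11}/K^7\,.
\end{equation}
We show that in this setting the right quantity to bound is $M(A)\rho(A)$. The use of H\"older's inequality below is the one familiar from the study of large spectra \cite{Sh_spec}.

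\begin{theorem}\label{t:energy}
Let $A\subseteq\Gr$ be nonempty, $|A|=\d N$ and $\E(A)\ge|A|^3/K$. Let $k$ be a positive integer with $|A|\ge(2K)^{2k-1}$. Then
\begin{equation}\label{f:energy}
M(A)\rho(A)\ge\frac{|A|^2}K\,(1-K\d)\,(4K)^{-1/(2k)}\,.
\end{equation}
In particular, if $K\d=o(1)$ and $\log^2(2K)=o(\log|A|)$, then
\begin{equation}\label{f:energy_as}
M(A)\rho(A)\ge\frac{|A|^2}K\cdot(1-o(1))\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $\rho=\rho(A)$ and $M=M(A)$. We have $K\ge1$, and so $|A|\ge2K$. From $\E(A)\le|A|^2+\rho|A|^2$ we get $\rho\ge|A|/(2K)$. Hence $\rho^{2k-1}\ge|A|^{2k-2}$, and
\begin{equation}\label{f:E2k}
\E_{2k}(A)\le|A|^{2k}+\rho^{2k-1}|A|^2\le2\rho^{2k-1}|A|^2\le4K\rho^{2k}|A|\,.
\end{equation}
Consider the real function $h=(A\circ A)*A-|A|^3/N$. It satisfies $\FF h(0)=0$ and $|\FF h(\xi)|\le M|\FF A(\xi)|^2$ for all $\xi$. Therefore
\begin{align*}
\sum_xh^{2k}(x)&=N^{1-2k}\sum_{\xi_1+\dots+\xi_{2k}=0}\ \prod_{i=1}^{2k}\FF h(\xi_i)\\
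&\le M^{2k}N^{1-2k}\sum_{\xi_1+\dots+\xi_{2k}=0}\ \prod_{i=1}^{2k}|\FF A(\xi_i)|^2=M^{2k}\E_{2k}(A)\,.
\end{align*}
By H\"older's inequality and \eqref{f:E2k},
\[
\frac{|A|^3}K(1-K\d)\le\E(A)-\frac{|A|^4}N=\sum_{x\in A}h(x)\le(4K)^{1/(2k)}|A|M\rho\,.
\]
This proves \eqref{f:energy}. For \eqref{f:energy_as} take $k=\lfloor\log|A|/(2\log(2K))\rfloor$.
\end{proof}

Since $M(A)\le|A|$, estimate \eqref{f:energy_as} is stronger than \eqref{f:old_energy} in the range where it applies. Theorem \ref{t:energy} also holds with $K=|A-A|/|A|$, because then $\E(A)\ge|A|^3/K$. This is the weaker substitute for \eqref{f:UP} mentioned in the introduction.

\begin{remark}
Inequality \eqref{f:energy_as} is attained even when $M(A)=o(|A|)$. Let $p$ be a prime and let $A\subseteq\F_p^2$ be a union of $L$ lines through the origin, where $L\to\infty$ and $\log^2L=o(\log p)$. Then $|A|\sim Lp$, $M(A)\le p$, $\rho(A)\le p+L^2$ and $\E(A)\ge L(p-1)p^2$. So $K=|A|^3/\E(A)$ satisfies $K\le(1+o(1))L^2$ and $K\d=o(1)$, and
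\[
M(A)\rho(A)\le(1+o(1))p^2\le(1+o(1))\frac{|A|^2}K\,.
\]
In particular, $M^2(A)\rho(A)=o(|A|^3/K)$, so \eqref{f:UP} does not follow from large additive energy alone.
\end{remark}

\end{document}
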